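# A short proof of the classification of Newton trees of simple type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassou-Noguès and Daigle classified the minimally complete Newton trees at infinity of maximal multiplicity. This completed the classification of the splice diagrams of rational polynomials of simple type. We prove their theorem, including the converse, directly from the definitions. The proof uses one local inequality, the valency sum of a tree, and one divisibility.

## 1. Introduction

A polynomial map $\mathbb C^2\to\mathbb C$ is *rational of simple type* if its generic fibre is rational and all its dicritical curves at infinity have degree 1. Miyanishi and Sugie [5] gave a classification of these polynomials. Neumann and Norbury [6] found it incomplete and gave a new one using splice diagrams.

Cassou-Noguès and Daigle [1] pointed out a gap in [6] and filled it with a purely combinatorial theorem, [1, Theorem 3.4]. Theirs is the simplest earlier proof of that theorem that I know. Their sequel [2] treats much wider classes of trees, by a larger theory built on [1].

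This note gives a simpler proof of the same theorem. The overall plan is that of [1]: first bound the depth of the tree, then study the root. What is new is the following. (Numbering refers to the arXiv version of [1].)

1. **One inequality does all the local work.** The multiplicity of a vertex bounds the valency of its children (Lemma 1). We need no theory of linear paths and no separate local lemmas [1, 2.4, 2.5, 2.9, 2.24].
2. **The multiplicity hypothesis is used in one subtraction.** We subtract the valency sum of a tree. This replaces the auxiliary invariants and the level-by-level summation of [1, 2.19–2.23].
3. **Two integers $m,m'$ control the root.** Their gcd gives the degrees of the dicriticals next to the root, without the "companions" of [1, 3.2–3.3]. The final bound, obtained in [1] by elimination in a system with eight unknowns, becomes the fact that no multiple of $mm'$ lies strictly between $0$ and $mm'$.
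4. **The converse follows from the same formulas.** They give every admissible system of weights. In [1, 3.5] the weights are listed and the verification is left to the reader.

No outside result is used, but several ingredients are known. Formula (1) below is the standard splicing formula ([4]; see also [3, §1]). Formula (2) is the one-edge case of [1, Proposition 2.4(c)]. The idea of singling out a leading edge appears in the proof of [1, Lemma 2.24]. Identity (6) is the classical reciprocity for modular inverses.

## 2. Definitions and statement

The definitions are those of [1], in lighter notation.

Let $T$ be a finite tree with root $o$, and let $\delta_x$ be the valency of a node $x$. The nodes of valency 1 other than $o$ are *arrows*. All other nodes, including $o$, are *vertices*. Each arrow is either a *0-arrow* or a *1-arrow*.

Each edge carries an integer *weight* at each of its two ends. For a node $w\ne o$ with parent $v$, write

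- $p_w$ for the weight of the edge $vw$ at $v$, and $P_w$ for the product of the other weights at $v$;
- $q_w$ for the weight of the edge $vw$ at $w$, and $Q_w$ for the product of the other weights at $w$;
- $D_w=P_wQ_w-p_wq_w$, the negative of the edge determinant of [1].

Empty products equal 1. We call $T$ a *Newton tree at infinity* if the following hold.

- **(A1)** Every vertex has a 1-arrow among its descendants and at most one 0-arrow among its children.
- **(A2)** All weights at the root and at arrows are 1. Among the children $w$ of any vertex, all $p_w$ are positive and at most one exceeds 1. If one of these children is a 0-arrow, its $p_w$ is maximal among them.
- **(A3)** The weights at each vertex are pairwise coprime.
- **(A4)** $D_w\ge1$ for every vertex $w\neq o$.

At each vertex fix a *leading child* $x$ with $p_x$ maximal, choosing the 0-arrow if there is one. For a vertex $w\ne o$ with leading child $x$, we then have $Q_w=p_x\ge1$. Given (A2), condition (A3) says exactly that $\gcd(q_w,Q_w)=1$ for all vertices $w\neq o$.

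Let $x$ be a vertex or a 0-arrow, and let $\alpha$ be a 1-arrow. Let $\ell(x,\alpha)$ be the product of the weights that sit at nodes of the path from $x$ to $\alpha$, on edges outside that path. The *multiplicities* of $x$ and of $T$ are
$$N_x=\sum_{\alpha}\ell(x,\alpha),\qquad M(T)=-\sum_x N_x(\delta_x-2),$$
where $\alpha$ runs over the 1-arrows and $x$ over the vertices and 0-arrows.

A *dicritical* is a vertex of multiplicity 0. Its *degree* is the number of 1-arrows among its children. The *number of points at infinity* is the number of children of $o$ that are not 0-arrows. A Newton tree at infinity is *minimally complete* if the following hold.

- **(C1)** Every vertex has multiplicity $\ge0$, and the parent of every 1-arrow is a dicritical.
- **(C2)** Every dicritical has a 0-arrow as a child. A 0-arrow $z$ whose parent is not a dicritical has $p_z\ge2$.
- **(C3)** Every vertex other than $o$ has valency at least 3.

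The *shadow* of $T$ is obtained by erasing the weights and labelling each vertex other than $o$ with its multiplicity.

Let $B_1$ consist of a vertex labelled 0 whose children are one 0-arrow and one 1-arrow. For $r\ge2$, let $B_r$ consist of a vertex labelled 1 with $r$ copies of $B_1$ attached as children. Let $S(r,s)=S(s,r)$ consist of a root with two branches, $B_r$ and $B_s$.

**Theorem** (Cassou-Noguès–Daigle). *Let $T$ be a minimally complete Newton tree at infinity with at least two points at infinity. Suppose that $T$ has $d$ dicriticals, that the gcd of their degrees is 1, and that $M(T)=2-d$. Then the shadow of $T$ is*
$$S(1,1),\qquad S(r,1)\ \ (r\ge2),\qquad\text{or}\qquad S(r,2)\ \ (r\ge2).$$
*Conversely, each of these is the shadow of a tree satisfying the hypotheses.*

These three families are Figures 2, 3 and 4 of [1].

## 3. The valency bound

Let $w\neq o$ be a vertex or a 0-arrow, with parent $v$. Deleting the edge $vw$ and its two weights splits $T$ into two pieces. Let $m_w$ be the multiplicity of $w$ computed in its piece, and $n_w$ the multiplicity of $v$ computed in the other piece. Sorting the 1-arrows according to their piece gives
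$$N_w=q_wm_w+Q_wn_w,\qquad N_v=P_wm_w+p_wn_w. \tag{1}$$
Indeed, restoring the edge multiplies the contribution of a path from $w$ inside its own piece by $q_w$. Extending a path from $v$ in the other piece back to $w$ multiplies its contribution by $Q_w$. This proves the first formula, and the second is symmetric.

Eliminating $n_w$ gives
$$Q_wN_v=D_wm_w+p_wN_w. \tag{2}$$
Formulas (1) and (2) hold for arbitrary weights. For a 0-arrow $z$ with parent $v$ we have $m_z=0$ and $Q_z=1$, so (2) reads $N_v=p_zN_z$.

**Lemma 1.** *Let $T$ be minimally complete, and let $w$ be a vertex with parent $v$. Then*
$$m_w\ge(\delta_w-2)\,Q_w\qquad\text{and}\qquad N_v\ge\delta_w-2, \tag{3}$$
*and the second inequality is strict unless $w$ is a dicritical.*

*Proof.* Every term of the sum $m_w$ is a product of weights $p_x$, so it is a positive integer. The vertex $w$ has $\delta_w-2$ non-leading children. None is a 0-arrow, so by (A1) each is a 1-arrow or has one as a descendant. The term of such a 1-arrow contains the weight $Q_w$ of the edge from $w$ to its leading child. This proves the first inequality.

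Since $D_w\ge1$, formula (2) now gives
$$N_v\ge\delta_w-2+\frac{p_w}{Q_w}N_w .$$
The rest follows because $N_w\ge0$. ∎

Since $\delta_w\ge3$, the lemma and (C2) have two immediate consequences.

- **(a)** All children of a dicritical are arrows. So the children of a dicritical $w\neq o$ of degree $k$ are a leading 0-arrow and $k$ 1-arrows, and $m_w=kQ_w$.
- **(b)** If $N_v=1$, every vertex that is a child of $v$ is a dicritical of valency 3, hence of degree 1.

## 4. Proof of the classification

Let $T$ satisfy the hypotheses of the Theorem. There are at least two 1-arrows, and each contributes a positive integer to $N_o$. So $N_o\ge2$, and $o$ is not a dicritical.

**Step 1: the count.** Let $X$ be the set consisting of the non-dicritical vertices and the 0-arrows attached to them. All other vertices and 0-arrows have multiplicity 0. The hypothesis on $M(T)$ therefore says
$$\sum_{x\in X}N_x(\delta_x-2)=d-2 .$$

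Delete the arrows attached to dicriticals. By (a) and (C1), the remaining tree consists of the $d$ dicriticals, now of valency 1, and the nodes of $X$, with unchanged valencies. In any finite tree the sum of (valency $-\,2$) is $-2$. Hence $\sum_{x\in X}(\delta_x-2)=d-2$. Subtracting,
$$\sum_{x\in X}(N_x-1)(\delta_x-2)=0. \tag{4}$$

Each vertex contributes a nonnegative term to (4). Suppose that $z\in X$ is a 0-arrow, with parent $v$. Then $p_z\ge2$, so $v\ne o$ and $N_v=p_zN_z>N_z$. As $\delta_v\ge3$, the terms of $v$ and $z$ add up to at least
$$(N_v-1)-(N_z-1)>0.$$
Distinct 0-arrows have distinct parents, so the sum (4) would be positive.

Thus $X$ contains no 0-arrow, and every term of (4) vanishes. This gives $\delta_o=2$, and $N_v=1$ for every non-dicritical vertex $v\neq o$. All arrows are attached to dicriticals, so the two children $u,u'$ of $o$ are vertices. By (b), each of them is either a dicritical or the first vertex of a branch $B_r$ with $r\ge2$.

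**Step 2: the degrees.** Write $N,m,q,Q$ for $N_u,m_u,q_u,Q_u$, and use primes for $u'$. Both weights at $o$ are 1, so $n_u=m'$ and $n_{u'}=m$. Formula (1) becomes
$$N=qm+Qm',\qquad N'=q'm'+Q'm. \tag{5}$$

Let $g=\gcd(m,m')$. If $N=1$, then $g=1$. If $u$ is a dicritical of degree $k$, then $m=kQ$ by (a) and $m'=-kq$ by (5), so $g=k$ by (A3). The same holds for $u'$.

If $u$ and $u'$ are both dicriticals, they are the only ones and both have degree $g$, so $g=1$ by hypothesis. Thus $g=1$ in all cases, and every dicritical has degree 1. The shadow is therefore $S(r,s)$ for some $r,s\ge1$.

**Step 3: $\min(r,s)\le2$.** Suppose that $r,s\ge3$. Then $N=N'=1$, and (5) gives $(Qm'-1)(Q'm-1)=qq'mm'$. Equivalently,
$$Qm'+Q'm-1=(QQ'-qq')\,mm'. \tag{6}$$
But $u$ and $u'$ have valency at least 4, so (3) gives $1\le Q\le m/2$ and $1\le Q'\le m'/2$. The left side of (6) thus lies strictly between $0$ and $mm'$, a contradiction. ∎

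## 5. Proof of the converse

We show that the conditions found in Step 2 are also sufficient.

Take the underlying tree of $S(r,s)$. Let $u,u'$ be the children of the root, with labels $N,N'\in\{0,1\}$. Choose the weights $p_w$ and the weights at the arrows subject to (A2). They determine positive integers $Q_w$ and $m_w$ for all vertices $w\neq o$, and in particular $Q,m,Q',m'$.

**Lemma 2.** *Suppose that $\gcd(m,m')=1$ and that the integers $q_u=q$ and $q_{u'}=q'$ satisfy (5). Then exactly one choice of the remaining weights gives a tree with shadow $S(r,s)$. This tree satisfies all the hypotheses of the Theorem.*

*Proof.* By (1) and (5), the vertices $u,u'$ have multiplicities $N,N'$, whatever the remaining weights are.

The remaining weights are the $q_w$ for vertices $w$ with parent $v\in\{u,u'\}$. For such $w$ we have $N_v=1$ and $m_w=Q_w$, so (1) gives
$$N_w=Q_w(q_w+n_w).$$
The number $n_w$ involves none of the remaining weights, since a path from $v$ can enter a grandchild of $o$ only through its parent edge. So the multiplicities are the prescribed ones exactly when $q_w=-n_w$ for all such $w$.

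With this choice, (2) gives $D_w=P_wQ_w-p_wq_w=1$. This proves both (A3) and (A4) at $w$.

At $u$ we have $qm=N-Qm'\le0$, so $D_u=Q-q\ge1$. Also $\gcd(q,Q)=1$: this follows from (5) if $N=1$, and from $(Q,q)=(m,-m')$ if $N=0$. The same applies to $u'$.

Conditions (A1) and (C1)–(C3) can be read off from the shadow and from $N_o=m+m'>0$. There are two points at infinity and $d=r+s$ dicriticals, all of degree 1. Only $u$ and $u'$ can contribute to $M(T)$, and
$$M(T)=-(r-1)-(s-1)=2-d. \qquad ∎$$

It remains to give data for each of the three families. Take every $p_w$ equal to 1, with one exception: in $S(r,2)$, one of the two children $w$ of $u'$ gets $p_w=r$. Choose $q,q'$ as in the table.

| Shadow | $(Q,\,m,\,q)$ | $(Q',\,m',\,q')$ | $(N,N')$ |
|---|---|---|---|
| $S(1,1)$ | $(1,\,1,\,-1)$ | $(1,\,1,\,-1)$ | $(0,0)$ |
| $S(r,1)$, $r\ge2$ | $(1,\,r,\,0)$ | $(1,\,1,\,-r)$ | $(1,0)$ |
| $S(r,2)$, $r\ge2$ | $(1,\,r,\,-1)$ | $(r,\,r+1,\,1-r)$ | $(1,1)$ |

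In each row $\gcd(m,m')=1$ and (5) holds, so Lemma 2 applies. This completes the proof of the Theorem. ∎

**Remarks.**

1. By Step 2, every tree satisfying the hypotheses of the Theorem arises from Lemma 2. So the lemma describes all the weighted trees as well as their shadows.
2. The hypothesis on the gcd of the degrees was used only when $u$ and $u'$ are both dicriticals. Without it, exactly one more family of shadows appears: a root joined to two dicriticals of the same degree $k\ge2$. It is realized by taking all $p_w=1$ and $q=q'=-1$.
3. The application to rational polynomials of simple type, [1, Proposition 4.1], uses the Theorem only through its statement and is unchanged.

## References

[1] P. Cassou-Noguès and D. Daigle, *Rational polynomials of simple type: a combinatorial proof*, Adv. Stud. Pure Math. **75** (2017), 7–28; arXiv:1611.08045.

[2] P. Cassou-Noguès and D. Daigle, *Structure of the Newton tree at infinity of a polynomial in two variables*, arXiv:1809.02462.

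[3] P. Cassou-Noguès and D. Daigle, *Decorated trees*, arXiv:2409.11559.

[4] D. Eisenbud and W. Neumann, *Three-dimensional link theory and invariants of plane curve singularities*, Ann. of Math. Studies **110**, Princeton University Press, 1985.

[5] M. Miyanishi and T. Sugie, *Generically rational polynomials*, Osaka J. Math. **17** (1980), 339–362.

[6] W. D. Neumann and P. Norbury, *Rational polynomials of simple type*, Pacific J. Math. **204** (2002), 177–207.
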